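\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\ov{\overline}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\tc{\mathtt{c}}
\def\tv{\mathtt{v}}
\def\rc{\mathring{\tc}}
\def\tN{\widetilde{N}}
\def\tDelta{\widetilde{\Delta}}
\def\TW{\mathrm{TW}}
\def\EZ{\mathrm{EZ}}

\title[The factorization of the Poincar\'e duality map]{A short proof of the factorization of the Poincar\'e duality map of a pseudomanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Intersection homology; cap product; Poincar\'e duality}
\subjclass[2020]{55N33, 57P10, 57N80}

\begin{document}

\begin{abstract}
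Chataur, Saralegi-Aranguren and Tanr\'e have shown that, over any commutative ring, the classical cap product with the fundamental class of a compact oriented pseudomanifold factors through the cap product of their blown-up cohomology. We give a shorter proof. The blown-up cap product is a signed sum, and on an ordinary cochain a term can survive only if the exponent of its sign is zero. The terms with exponent zero are those of the Alexander--Whitney formula. We also prove their criterion for Poincar\'e duality on a normal pseudomanifold, without using blown-up cohomology.
\end{abstract}

\maketitle

Let $X$ be a compact oriented pseudomanifold of dimension $n$ and $R$ a commutative ring. The map $-\cap[X]\colon H^k(X;R)\to H_{n-k}(X;R)$ need not be invertible. In the piecewise linear setting, M.~Goresky and R.~MacPherson \cite{GM} showed that it passes through the intersection homology $H^{\ov p}_{n-k}(X)$ of every perversity $\ov p$. G.~Friedman and J.~McClure \cite{FM} obtained this factorization from an intersection cap product when $R$ is a field, and Friedman \cite{Fr} did so under a torsion hypothesis on the links. D.~Chataur, M.~Saralegi-Aranguren and D.~Tanr\'e removed these restrictions by means of their Thom--Whitney, or blown-up, cohomology $H^*_{\TW,\ov p}$. Their main result is the following.

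\begin{theorem}[\cite{Cap}]\label{thm:main}
For every compact oriented pseudomanifold $X$ of dimension $n$, every commutative ring $R$ and every perversity $\ov p$, both triangles of the following diagram commute.
\begin{equation}\label{eq:main}
\vcenter{\xymatrix{
H^k(X;R)\ar[rr]^-{-\cap[X]}\ar[d]_{\cM^*_{\ov p}}\ar[rrd]^-{\alpha^{\ov p}}
&&H_{n-k}(X;R)\\
H^k_{\TW,\ov p}(X;R)\ar[rr]^-{-\cap[X]}_-{\cong}
&&H^{\ov p}_{n-k}(X;R)\ar[u]_{\beta^{\ov p}}
}}
\end{equation}
\end{theorem}

The maps are those of \cite{Cap}. The map $\beta^{\ov p}$ comes from an inclusion of complexes, and $\cM^*_{\ov p}$ is the pull-back along the blow-down $\mu$ of simplices. As in \cite{Cap}, the invertibility of the bottom arrow is the earlier duality theorem of \cite{PD}, which we quote. The assertion to be proved is the commutativity, and our proof of it does not use that theorem.

The proof in \cite{Cap} expands the transpose of $\mu$, with its signs, in a dual basis. It reduces by induction to a join of two simplices and then computes case by case. It also quotes from earlier work the fact that $\mu$ is a chain map. The later account in the last section of \cite{BIC} rests on the same local identity. We replace these computations by one observation. The blown-up cap product is a sum over the vertices $x$ of a prism, with signs $(-1)^{\kappa(x)}$, and \emph{the front cell at $x$ is killed by $\mu$ exactly when $\kappa(x)>0$}. So no induction, case distinction or sign computation is needed. We also see at once that $\mu$ is a chain map, since it is the shuffle map followed by an order-preserving map.

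In \cite{Cap}, the map $\alpha^{\ov p}$ is a composite through blown-up cohomology. We define it directly, as the classical cap product, which turns out to preserve filtered intersection chains. This gives a more elementary proof of the second result of \cite{Cap}, in which $\ov 0$ and $\ov t$ are the zero and top perversities.

\begin{theorem}[\cite{Cap}]\label{thm:normal}
Assume moreover that $X$ is normal, and fix $k$. Then the map $-\cap[X]\colon H^k(X;R)\to H_{n-k}(X;R)$ is bijective if and only if the canonical map $\beta^{\ov 0,\ov t}\colon H^{\ov 0}_{n-k}(X;R)\to H^{\ov t}_{n-k}(X;R)$ is bijective.
\end{theorem}

The original proof needs the duality theorem of \cite{PD} and a computation of $H^*_{\TW,\ov 0}(X;R)$. Ours needs neither. It is the textbook proof of Poincar\'e duality \cite[Section 3.3]{Ha}, combined with an induction on the strata in the manner of H.~King \cite{Ki} and of \cite[Chapter 8]{Fr}.

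Section~\ref{sec:back} fixes the definitions, and Section~\ref{sec:cap} describes the two cap products. The proofs of the two theorems, in Section~\ref{sec:proofs}, are independent of each other. No result of \cite{Cap} is used. From now on we omit $R$ from the notation. We write $S^*$ for singular cochains, with $dc=-(-1)^{|c|}c\circ\partial$, and $\rc L$ for the open cone on $L$.

\section{Background on filtered simplices and their blow-ups}\label{sec:back}

A \emph{pseudomanifold} of dimension $n$ is a Hausdorff space with a filtration by closed sets $\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_{n-2}=X_{n-1}\subsetneq X_n=X$ having the following property. Each point of $X_i\setminus X_{i-1}$ has an open neighborhood, called a \emph{chart}, which is homeomorphic as a filtered space to $\R^i\times\rc L$. The \emph{link} $L$ is a compact pseudomanifold of dimension $n-i-1$, and $X_i$ meets the chart in $\R^i\times\{\text{apex}\}$. For $i=n$, the link is empty and $\rc L$ is a point. We call $X$ \emph{normal} when its non-empty links are connected.

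A \emph{perversity} is a map $\ov p\colon\N\to\Z$ which vanishes on $\{0,1,2\}$ and whose successive differences are $0$ or $1$. The smallest one is $\ov 0$, and the largest is $\ov t(\ell)=\max(\ell-2,0)$.

A singular simplex $\sigma\colon\Delta=[e_0,\dots,e_m]\to X$ is \emph{filtered} if each $\sigma^{-1}(X_i)$ is empty or a front face of $\Delta$. The vertices then fall into consecutive blocks, possibly empty:
\[
\Delta=\Delta_0*\dots*\Delta_n,\qquad \sigma^{-1}(X_i)=\Delta_0*\dots*\Delta_i.
\]
We say that $\sigma$ is \emph{regular} if $\Delta_n\ne\emptyset$. It is \emph{$\ov p$-allowable} if $\dim\sigma^{-1}(X_{n-\ell})\le m-\ell+\ov p(\ell)$ for all $\ell$, where $\dim\emptyset=-\infty$. In other words:
\begin{equation}\label{eq:allow}
\text{if $\sigma$ meets $X_{n-\ell}$, it sends at least $\ell-\ov p(\ell)$ vertices outside $X_{n-\ell}$.}
\end{equation}
Taking $\ell=2$ shows that allowable simplices are regular. The complex $C^{\ov p}_*(X)$ consists of the chains $\xi$ such that $\xi$ and $\partial\xi$ are combinations of $\ov p$-allowable filtered simplices. Its homology is the intersection homology $H^{\ov p}_*(X)$, see \cite[Theorem A]{IH}.

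When $X$ is compact and oriented, it has a fundamental class $[X]\in H^{\ov 0}_n(X)$. This class induces the given local orientation at each point of $X\setminus X_{n-1}$, and it maps to the ordinary fundamental class \cite{Fr,PD}. A representative $\gamma\in C^{\ov 0}_n(X)$ is called a \emph{fundamental cycle}.

\medskip
Let $\Delta=\Delta_0*\dots*\Delta_n$ be regular. For $i<n$, let $P_i=\Delta_i*[\tv_i]$ be the cone on $\Delta_i$, with the apex $\tv_i$ placed last. Let $P_n=\Delta_n$, which has no apex. The \emph{blow-up} of $\Delta$ is the prism
\[
\tDelta=P_0\times\dots\times P_n.
\]
Its \emph{cells} are the products $E=E_0\times\dots\times E_n$ of non-empty faces. They form a basis of
\[
\tN_*(\Delta)=N_*(P_0)\otimes\dots\otimes N_*(P_n),
\]
where $N_*$ denotes simplicial chains. The dual complex is denoted $\tN^*(\Delta)$.

A cochain $\omega\in\tN^*(\Delta)$ is \emph{$\ov p$-allowable} if $\omega(E)=0$ whenever there is an index $j<n$ with
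\[
\tv_j\notin E_j\quad\text{and}\quad\sum_{i>j}\dim E_i>\ov p(n-j).
\]
An element $\omega$ of $\tN^*(X)$ is a family of cochains $\omega_\sigma\in\tN^*(\Delta)$, indexed by the regular simplices $\sigma\colon\Delta\to X$ and compatible with restriction to regular faces. It belongs to $\tN^*_{\ov p}(X)$ if all the $\omega_\sigma$ and $d\omega_\sigma$ are $\ov p$-allowable. The cohomology of $\tN^*_{\ov p}(X)$ is $H^*_{\TW,\ov p}(X)$.

\begin{definition}\label{def:mu}
A cell $E$ is \emph{collapsed} if there are indices $j<i$ with $\tv_j\notin E_j$ and $\dim E_i>0$. The \emph{blow-down} $\mu\colon\tN_*(\Delta)\to N_*(\Delta)$ sends the collapsed cells to $0$. Any other cell $E$ is sent to the face
\[
\mu(E)=(E_0\cap\Delta_0)*\dots*(E_s\cap\Delta_s),
\]
where $E_s$ is the first factor that contains no apex.
\end{definition}

This is the map $\mu^\Delta_*$ of \cite{Cap}. By definition, a cochain is $\ov 0$-allowable exactly when it vanishes on the collapsed cells.

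\section{The two cap products}\label{sec:cap}

The classical cap product of $c\in S^k(X)$ with $\sigma\colon[e_0,\dots,e_m]\to X$ is
\[
c\cap\sigma=c(\sigma|_{[e_0,\dots,e_k]})\;\sigma|_{[e_k,\dots,e_m]}.
\]
It satisfies $\partial(c\cap\xi)=dc\cap\xi+(-1)^k\,c\cap\partial\xi$.

\begin{proposition}\label{prop:back}
If $c\in S^*(X)$ and $\xi\in C^{\ov p}_*(X)$, then $c\cap\xi\in C^{\ov p}_*(X)$.
\end{proposition}

\begin{proof}
Let $\sigma$ be an allowable filtered simplex. If a back face of $\sigma$ meets $X_{n-\ell}$, it contains all the vertices that $\sigma$ sends outside $X_{n-\ell}$, because these come last. By \eqref{eq:allow}, the back faces of $\sigma$ are therefore allowable. Hence $c\cap\xi$, $dc\cap\xi$ and $c\cap\partial\xi$ are allowable, and so is $\partial(c\cap\xi)$.
\end{proof}

We can thus define $\alpha^{\ov p}\colon H^k(X)\to H^{\ov p}_{n-k}(X)$ by $\alpha^{\ov p}[c]=[c\cap\gamma]$, where $\gamma$ is a fundamental cycle.

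\medskip
We turn to the blown-up cap product. A vertex $x=(x_0,\dots,x_n)$ of $\tDelta$ cuts each $P_i$ into a front face $A_i$, which ends at $x_i$, and a back face $B_i$, which starts at $x_i$. Put
\[
A_x=A_0\times\dots\times A_n,\qquad B_x=B_0\times\dots\times B_n,\qquad
\kappa(x)=\sum_{j<i}\dim B_j\,\dim A_i.
\]

\begin{definition}\label{def:cap}
For $\omega\in\tN^*(\Delta)$, set
\begin{equation}\label{eq:cap}
\omega\cap\tDelta=\sum_x(-1)^{\kappa(x)}\,\omega(A_x)\,\mu(B_x)\in N_*(\Delta).
\end{equation}
For $\omega\in\tN^*(X)$ and a regular simplex $\sigma\colon\Delta\to X$, set $\omega\cap\sigma=\sigma_*(\omega_\sigma\cap\tDelta)$.
\end{definition}

This is the tensor product of the classical cap products of the $P_i$, followed by $\mu$, as in \cite{Cap,PD}. There it is written on tensor products of dual basis elements, with the sign exponent $\sum_{j<i}\dim P_j\dim A_i$. Evaluating such a tensor product on $A_x$ contributes the Koszul exponent $\sum_{j<i}\dim A_j\dim A_i$, and the difference of the two exponents is $\kappa(x)$.

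The bottom row of \eqref{eq:main} is provided by the following published result \cite[Main Theorem]{PD}. \emph{If $X$ is compact and oriented of dimension $n$, then for every $R$ and $\ov p$ the assignment $[\omega]\mapsto[\omega\cap\gamma]$ defines an isomorphism $H^k_{\TW,\ov p}(X)\to H^{\ov p}_{n-k}(X)$.}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:normal}}\label{sec:proofs}

In the next two statements, $\Delta=[e_0,\dots,e_m]=\Delta_0*\dots*\Delta_n$ is a regular simplex.

\begin{proposition}\label{prop:chain}
The blow-down $\mu$ is a chain map.
\end{proposition}

\begin{proof}
For a vertex $x$ of $\tDelta$, let $\pi(x)$ be its first coordinate that is not an apex. If we regard the apexes as larger than $e_m$, then $\pi(x)=\min_i x_i$. So $\pi$ preserves the order, and it induces a chain map $\pi_*$ from the normalized chains of the simplicial set $P_0\times\dots\times P_n$ to $N_*(\Delta)$. The Eilenberg--Zilber shuffle map $\EZ$ is also a chain map \cite{EML}. It sends a cell $E$ to the signed sum of the increasing paths from its lowest vertex to its highest, each step advancing one coordinate $i$ to the next vertex of $E_i$.

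A path survives $\pi_*$ when each of its steps changes $\pi$, that is, when coordinate $i$ moves only after all earlier coordinates have reached their apexes. The only candidate is the path which runs through $E_0$, then $E_1$, and so on, and its sign is $+1$. It survives exactly when $E$ is not collapsed, and then $\pi$ lists the vertices of $\mu(E)$ along it. Thus $\mu=\pi_*\circ\EZ$.
\end{proof}

\begin{proposition}\label{prop:key}
For every simplicial cochain $c$ on $\Delta$,
\[
(c\circ\mu)\cap\tDelta=\sum_{r=0}^m c([e_0,\dots,e_r])\,[e_r,\dots,e_m].
\]
\end{proposition}

\begin{proof}
For $j<n$, the front face $A_j$ misses the apex $\tv_j$ if and only if $\dim B_j>0$. Hence $A_x$ is collapsed if and only if $\kappa(x)>0$. So for $\omega=c\circ\mu$, only the vertices with $\kappa(x)=0$ contribute to \eqref{eq:cap}, and they have the sign $+1$.

The condition $\kappa(x)=0$ says that all the coordinates after $\pi(x)$ are first vertices. There is therefore exactly one such $x$ for each value $e_r\in\Delta_s$ of $\pi(x)$, namely
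\[
x=(\tv_0,\dots,\tv_{s-1},\,e_r,\,\min P_{s+1},\dots,\min P_n).
\]
Its front and back cells are
\begin{align*}
A_x&=P_0\times\dots\times P_{s-1}\times[\min P_s,\dots,e_r]\times(\text{a vertex}),\\
B_x&=[\tv_0]\times\dots\times[\tv_{s-1}]\times[e_r,\dots,\max P_s]\times P_{s+1}\times\dots\times P_n.
\end{align*}
Definition~\ref{def:mu} gives $\mu(A_x)=[e_0,\dots,e_r]$ and $\mu(B_x)=[e_r,\dots,e_m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $c\in S^*(X)$ and a regular simplex $\sigma$, put $\cM(c)_\sigma=(\sigma^*c)\circ\mu$. These cochains are compatible with regular faces, since $\mu(E)$ depends only on $E$. They vanish on collapsed cells, and $d\cM(c)=\cM(dc)$ by Proposition~\ref{prop:chain}. So $\cM$ is a chain map $S^*(X)\to\tN^*_{\ov 0}(X)\subseteq\tN^*_{\ov p}(X)$, and $\cM^*_{\ov p}$ is the map it induces in cohomology.

Proposition~\ref{prop:key} gives $\cM(c)\cap\sigma=c\cap\sigma$ for every regular $\sigma$. The simplices of a fundamental cycle $\gamma$ are regular, whence
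\[
\cM(c)\cap\gamma=c\cap\gamma.
\]
This is the commutativity of the lower triangle. The upper one commutes by the definition of $\alpha^{\ov p}$.
\end{proof}

For Theorem~\ref{thm:normal}, write $C(U)=C^{\ov 0}_*(U)$ for $U$ open in $X$. We use three basic properties of intersection homology, valid for all coefficients; see \cite{IH} and \cite[Appendix A]{Mem}.
\begin{enumerate}[(a)]
\item \emph{Subdivision.} The inclusion $C(U)+C(V)\subseteq C(U\cup V)$ is a quasi-isomorphism. Barycentric subdivision preserves each $C(U)$ and its homology classes, and all its high iterates send a given chain of $C(U\cup V)$ into $C(U)+C(V)$.
\item \emph{Cone formula.} Let $W=\R^i\times\rc L$ with $\dim L\geq1$, and let $W'=W\setminus(\R^i\times\{\text{apex}\})$. The map $H^{\ov 0}_j(W')\to H^{\ov 0}_j(W)$ is bijective for $j<\dim L$, and $H^{\ov 0}_j(W)=0$ for $j\ge\dim L$.
\item \emph{Top perversity.} If $X$ is normal, then $\beta^{\ov t}$ is bijective.
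\end{enumerate}
The next result goes back to \cite{GM} in the piecewise linear case.

\begin{proposition}\label{prop:zero}
If $X$ is compact, oriented and normal, then $\alpha^{\ov 0}$ is bijective.
\end{proposition}

\begin{proof}
For $K$ compact, put $S_K=S^*(X,X\setminus K)$. For $U$ open, we have $H^*_c(U)=\varinjlim_{K\subseteq U}H^*(S_K)$. Call a fundamental cycle \emph{adapted} to $(K,U)$ if it lies in $C(U)+C(X\setminus K)$. By (a), one cycle can be adapted to finitely many pairs at once, and two cycles adapted to $(K,U)$ are homologous in this subcomplex. By Proposition~\ref{prop:back}, the cap product with an adapted cycle maps $S_K$ to $C(U)$. We obtain maps
\[
D_U\colon H^k_c(U)\to H^{\ov 0}_{n-k}(U),
\]
natural for inclusions, with $D_X=\alpha^{\ov 0}$. Call $U$ \emph{good} if $D_U$ is bijective in all degrees.

\smallskip
$\bullet$ \emph{Unions.} Let $K\subseteq U$ and $K'\subseteq V$ be compact. Choose $\gamma$ adapted to $(K,U)$, $(K',V)$, $(K\cap K',U\cap V)$ and $(K\cup K',U\cup V)$. The cap product with $\gamma$ is a morphism of short exact sequences
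\[
\xymatrix@R=16pt@C=18pt{
0\ar[r]&S_K\cap S_{K'}\ar[r]\ar[d]&S_K\oplus S_{K'}\ar[r]\ar[d]&S_{K\cup K'}\ar[r]\ar[d]&0\\
0\ar[r]&C(U\cap V)\ar[r]&C(U)\oplus C(V)\ar[r]&C(U)+C(V)\ar[r]&0.
}
\]
The inclusion $S_{K\cap K'}\subseteq S_K\cap S_{K'}$ is a quasi-isomorphism by excision. Passing to homology and to the limit over $(K,K')$, we deduce from (a) and the five lemma that $U\cup V$ is good when $U$, $V$ and $U\cap V$ are good. Directed unions of good sets are also good, since both sides of $D$ commute with them. Consequently:
\begin{equation}\label{eq:union}
\begin{gathered}
\text{if a family of good sets is closed under pairwise intersection,}\\
\text{then every union of its members is good.}
\end{gathered}
\end{equation}

$\bullet$ \emph{Charts.} Let $W=\R^i\times\rc L$ be a chart. If $i=n$, both sides of $D_W$ are $R$ for $k=n$ and zero otherwise. The map $D_W$ is the evaluation on the local orientation, so $W$ is good.

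Suppose now that $i<n$ and that $W'=W\setminus X_i\cong\R^{i+1}\times L$ is good. By suspension and the exact sequence of the closed cone relative to its base, $H^k_c(W')\to H^k_c(W)$ is the projection $H^{k-i-1}(L)\to\widetilde H^{k-i-1}(L)$. For $k\le i+1$, both sides of $D_W$ vanish, by the connectedness of $L$ and by (b). For $k>i+1$, the inclusion $W'\subset W$ induces bijections on both sides. Hence $W$ is good.

\smallskip
$\bullet$ \emph{Induction.} We show by descending induction on $i$ that all open subsets of $X\setminus X_{i-1}$ are good. This is trivial for $i=n+1$. Assume that it holds for $X\setminus X_i$, and fix a chart $\R^i\times\rc L$. Consider its open subsets that miss $X_i$, together with the products of a convex open subset of $\R^i$ and an open subcone $L\times[0,\varepsilon)/L\times\{0\}$. These sets are good and closed under intersection. They form a basis of the chart, because $L$ is compact. By \eqref{eq:union}, every open subset of the chart is good. Now apply \eqref{eq:union} to the open sets contained in such a chart or in $X\setminus X_i$. They form a basis of $X\setminus X_{i-1}$, which completes the induction. The case $i=0$ shows that $X$ is good.
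\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
The classical map $-\cap[X]$ equals $\beta^{\ov t}\circ\beta^{\ov 0,\ov t}\circ\alpha^{\ov 0}$. The outer factors are bijective, by (c) and Proposition~\ref{prop:zero}.
\end{proof}

\section{Further remarks}

\noindent\textbf{An example.}
For $\Delta=[e_0]*[e_1,e_2]$, the blow-up is the square $[e_0,\tv_0]\times[e_1,e_2]$. The vertices $(e_0,e_1)$, $(\tv_0,e_1)$ and $(\tv_0,e_2)$ have $\kappa=0$, and they give the three Alexander--Whitney terms of the triangle. The fourth vertex, $(e_0,e_2)$, has $\kappa=1$. Its front cell $[e_0]\times[e_1,e_2]$ is the side of the square that is crushed onto $e_0$.

\medskip
\noindent\textbf{Relation with classical constructions.}
The map $\pi$ is the restriction to vertices of the geometric blow-down used in \cite{Mem}. In view of the formula $\mu=\pi_*\circ\EZ$, Proposition~\ref{prop:key} reflects the theorem of Eilenberg and Moore \cite{EM} that the shuffle map commutes with the Alexander--Whitney diagonals. The proof above does not use that theorem.

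\medskip
\noindent\textbf{The zero perversity.}
For $X$ compact, oriented and normal, Theorem~\ref{thm:main} and Proposition~\ref{prop:zero} imply that $\cM^*_{\ov 0}$ is bijective. In \cite{Cap}, this fact is proved separately and is an ingredient of Theorem~\ref{thm:normal}. Here it is a consequence.

\medskip
\noindent\textbf{The role of filtered simplices.}
Proposition~\ref{prop:back} depends on the singular vertices coming first. On a surface with one point declared singular, take a triangle that meets this point only at its last vertex. It is $\ov 0$-allowable in the sense of \cite{Ki}, but its back edge is not.

\end{document}
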